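# Every hyperbolic group has a star-free geodesic language

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every word hyperbolic group has a finite symmetric generating set for which the language of all geodesics is star-free. This answers the question left open by Hermiller, Holt and Rees in their work on a conjecture of Margolis and Rhodes. We also show that the choice of generators matters in every non-elementary hyperbolic group. In any finitely generated acylindrically hyperbolic group, every regular language can be encoded in the geodesic language of a suitable generating set.

## 1. Introduction

Generating sets are finite and symmetric unless we say otherwise. For a generating set $S$ of a group $G$, write $|\cdot|_S$ for word length, $d_S$ for the word metric, and $\mathrm{Geo}(G,S)$ for the set of all geodesic words. A language is *star-free* if it can be built from finite languages by concatenation and Boolean operations. Equivalently, it is definable in first-order logic [MP].

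### Previous results

Cannon proved that $\mathrm{Geo}(G,S)$ is regular whenever $G$ is hyperbolic; see [E, Theorem 3.4.5]. Margolis and Rhodes conjectured that it is always star-free (see [HHR, §1]).

Hermiller, Holt and Rees [HHR] disproved this with a six-generator presentation of the free group of rank four. They proved star-freeness for $C'(1/6)$ and $C'(1/4)$–$T(4)$ presentations. They also proved it for virtually abelian groups with suitable generators, and showed that it passes to graph products. Gilman, Hermiller, Holt and Rees [GHHR] showed that the virtually free groups are exactly those whose geodesics, for some generating set, are defined by finitely many forbidden subwords. Such languages are star-free.

The question left open in [HHR] is whether *every* hyperbolic group has star-free geodesics for *some* generating set. To my knowledge it has remained open since.

### New results

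**Theorem A.** *Every hyperbolic group $G$ has a generating set $S$ such that $\mathrm{Geo}(G,S)$ is star-free. One can require $S$ to contain any given finite subset of $G\setminus\{1\}$. For the same $S$:*

1. *the shortlex language is star-free, for every ordering of $S$;*
2. *the language of conjugacy geodesics (the shortest words representing elements of each conjugacy class) is star-free;*
3. *if $G$ is torsion-free, all multiplier languages of the shortlex biautomatic structure are star-free.*

Theorem A follows from a statement about word metrics. Put $\tau_S(g)=\lim_n |g^n|_S/n$. By a theorem of Gromov, this number is rational in a hyperbolic group.

**Theorem B.** *Every hyperbolic group $G$ has a generating set $S$, containing any given finite subset of $G\setminus\{1\}$, with the following property. Let $g$ have infinite order, and write $\tau_S(g)=p/q$ in lowest terms. Then for all $a,b\in G$,*
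$$|ag^{n+q}b|_S=|ag^nb|_S+p\qquad\text{for all sufficiently large } n.$$

The period $q$ is the smallest possible, since lengths are integers.

The next result shows that the counterexample of [HHR] is an instance of a general phenomenon.

**Theorem C.** *Let $G$ be a finitely generated acylindrically hyperbolic group, for example a non-elementary hyperbolic group. Let $L\subseteq\Sigma^*$ be any regular language. There are a generating set $S$ and distinct letters $u,w,x_\sigma\in S$ $(\sigma\in\Sigma)$ such that*
$$\sigma_1\cdots\sigma_k\in L\iff ux_{\sigma_1}\cdots x_{\sigma_k}w\in \mathrm{Geo}(G,S).$$

The Margolis–Rhodes conjecture was motivated by Boolean circuits. In those terms we obtain the following.

**Corollary D.** *Every non-elementary hyperbolic group has a generating set whose geodesic language is in $\mathrm{AC}^0$, and another whose geodesic language is $\mathrm{NC}^1$-complete. A torsion-free hyperbolic group has star-free geodesics for all generating sets if and only if it is cyclic.*

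### Method

We perturb a strongly hyperbolic metric so that the level sets of its Busemann functions have uniformly bounded cardinality (§3). This lets us adjust a large ball so that, in the resulting Cayley graph, forward neighbourhoods along any axis are totally ordered by inclusion (§§4–5). Balls then advance along the axis by an order-preserving map. Poincaré's argument for monotone circle maps determines the period.

## 2. Background

We use the following form of Schützenberger's theorem [HHR, Proposition 2.1].

**Criterion.** *A regular language $L$ is star-free if and only if, for all words $u,v,w$, the truth value of "$uv^nw\in L$" is eventually constant in $n$.*

Theorems A and B are trivial for finite groups. In §§2–6, $G$ is an infinite hyperbolic group, $d$ is a fixed word metric, and $\overline G=G\cup\partial G$. We use these standard facts [BH, GH].

* The space $\overline G$ is compact and metrizable, and $\partial G$ has finite covering dimension. A sequence at bounded distance from a sequence converging to $\xi\in\partial G$ also converges to $\xi$.
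* Torsion subgroups of $G$ are finite, and their orders are bounded by a constant $M$.
* If $g$ has infinite order, then $\langle g\rangle$ is undistorted and quasiconvex. The fixed points of $g$ in $\partial G$ are exactly $g^\pm=\lim_{n\to\infty} g^{\pm n}$.
* *Projections.* Let $\bar x,\bar y$ be nearest points to $x,y$ in a quasiconvex subset of a hyperbolic graph. There is a positive integer $c_1$, depending only on the hyperbolicity and quasiconvexity constants, with the following property. If $d(\bar x,\bar y)\ge c_1$, then every geodesic from $x$ to $y$ passes within $c_1$ of $\bar x$ and of $\bar y$, and
$$d(x,y)\ge d(x,\bar x)+d(\bar x,\bar y)+d(\bar y,y)-c_1.$$

We also use the existence of a left-invariant metric $\hat d$ on $G$ with three properties.

* **(M1)** The identity $(G,d)\to(G,\hat d)$ is a quasi-isometry.
* **(M2)** There is $c$ such that $\hat d(x,z)+\hat d(z,y)\le \hat d(x,y)+c$ whenever $z$ lies on a $d$-geodesic from $x$ to $y$.
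* **(M3)** For each $x$, the function $z\mapsto \hat d(x,z)-\hat d(1,z)$ extends continuously to $\overline G$.

Such metrics originate in the work of Mineyev and Yu [MY, Mi]. For non-elementary $G$ one may take the Green metric of a symmetric finitely supported random walk. Then (M2) is Ancona's inequality, and (M3) follows from [NS, Theorems 4.2 and 6.1]; all three properties are discussed in [NS, §6]. A two-ended group acts geometrically on $\mathbb R$, and one may take $\hat d(x,y)=1+|x\cdot0-y\cdot0|$ for $x\ne y$.

Finally, we use a classical fact of dimension theory [HW, Theorem VI.1]. If $Q$ is a compact metrizable space of dimension at most $\nu$, then every continuous map $Q\to\mathbb R^{\nu+1}$ can be uniformly approximated by continuous maps that omit $0$.

## 3. A metric whose Busemann functions have small level sets

The Baire category argument below is modelled on the embedding theorems of dimension theory and their dynamical versions [HW, Li].

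**Proposition 1.** *There are a left-invariant metric $\rho$ on $G$ satisfying (M1)–(M3), and an integer $\Lambda$, such that the functions*
$$h_\xi(x)=\lim_{z\to\xi}\big(\rho(x,z)-\rho(1,z)\big)\qquad(\xi\in\partial G)$$
*have the following properties.*

*(a) If $k\xi=\xi$, then $h_\xi(kx)=h_\xi(k)+h_\xi(x)$ for all $x\in G$.*

*(b) If $k$ has infinite order, then $h_{k^+}(k)<0$.*

*(c) Every level set of every $h_\xi$ has at most $\Lambda$ elements.*

*Proof.* For a continuous function $\alpha:\overline G\to(1,2)$, put $\rho(x,x)=0$ and
$$\rho(x,y)=\hat d(x,y)+\alpha(x^{-1}y)+\alpha(y^{-1}x)\qquad(x\neq y).$$
The added term is symmetric, left-invariant, and between $2$ and $4$. So $\rho$ is a left-invariant metric satisfying (M1) and (M2).

As $z\to\xi$, the points $z^{-1}x$ and $z^{-1}$ leave every finite set and stay a fixed distance apart. Hence $\alpha(z^{-1}x)-\alpha(z^{-1})\to0$. Thus $\rho$ satisfies (M3), and
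$$h_\xi(x)=\hat h_\xi(x)+\alpha(x^{-1}\xi)-\alpha(\xi),\tag{1}$$
where $\hat h_\xi$ is the corresponding function for $\hat d$.

Properties (a) and (b) hold for every $\alpha$. If $k\xi=\xi$, then
$$h_\xi(kx)-h_\xi(k)=\lim_{z\to\xi}\big(\rho(x,k^{-1}z)-\rho(1,k^{-1}z)\big)=h_\xi(x).$$
If $k$ has infinite order, then taking Cesàro means gives
$$h_{k^+}(k)=\lim_n\big(\rho(1,k^{n-1})-\rho(1,k^n)\big)=-\lim_n\rho(1,k^n)/n<0.$$
So $h_\xi$ restricts to a homomorphism on the stabilizer of $\xi$. Its kernel is a torsion group, and therefore has at most $M$ elements.

We now choose $\alpha$. Let $\nu=\dim\partial G$ and fix a countable base for $\partial G$. Consider elements $x_0,\dots,x_{\nu+1}\in G$ and the closure $Q$ of a basic open set, such that the sets $x_i^{-1}Q$ are pairwise disjoint. For any $\alpha\in C(\overline G)$, use (1) to define a continuous map
$$F_\alpha:Q\to\mathbb R^{\nu+1},\qquad F_\alpha(\xi)=\big(h_\xi(x_i)-h_\xi(x_0)\big)_{i=1}^{\nu+1}.$$

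The set of $\alpha$ for which $F_\alpha$ omits $0$ is open, because $Q$ is compact. It is also dense. Given $\alpha$, choose an arbitrarily small continuous map $e=(e_i):Q\to\mathbb R^{\nu+1}$ such that $F_\alpha+e$ omits $0$. Define $\beta=0$ on $x_0^{-1}Q$, and $\beta(x_i^{-1}\xi)=e_i(\xi)$ for $\xi\in Q$ and $i\ge1$. By Tietze's theorem, $\beta$ extends continuously to $\overline G$ with the same supremum norm. Then $F_{\alpha+\beta}=F_\alpha+e$.

There are countably many choices of $(x_0,\dots,x_{\nu+1},Q)$. By Baire's theorem, some $\alpha:\overline G\to(1,2)$ makes all these maps omit $0$. Fix such an $\alpha$.

Let $Z$ be a level set of $h_\xi$. The map $x\mapsto x^{-1}\xi$ takes at most $\nu+1$ values on $Z$. Otherwise, $\nu+2$ elements with distinct values and a small enough $Q\ni\xi$ would give $F_\alpha(\xi)=0$.

If $x,x'\in Z$ have the same value, then $k=x'x^{-1}$ fixes $\xi$, and $h_\xi(k)=0$ by (a). So each value is taken at most $M$ times. This proves (c) with $\Lambda=(\nu+1)M$. ∎

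Fix this metric $\rho$. Its balls are finite by (M1). If $g_j\to\xi$ and $g_j^{-1}\to\zeta$, with $\xi,\zeta\in\partial G$, then for all $x,y\in G$,
$$\rho(x,g_jy)-\rho(1,g_j)\longrightarrow h_\xi(x)+h_\zeta(y).\tag{2}$$
Indeed, $g_jy\to\xi$, and the left side equals
$$\big[\rho(x,g_jy)-\rho(1,g_jy)\big]+\big[\rho(y,g_j^{-1})-\rho(1,g_j^{-1})\big].$$

## 4. Adjusting a large ball

Condition (b) below is a local version of Riguet's notion of a Ferrers relation.

**Proposition 2.** *Let $K>0$. For every sufficiently large $R$ there is a symmetric, left-invariant relation $E\subseteq G\times G$ such that:*

*(a) $\{\rho\le R\}\subseteq E\subseteq\{\rho\le R+1\}$;*

*(b) if $(x,y),(x',y')\in E$, $\rho(x,x')\le K$ and $\rho(y,y')\le K$, then $(x,y')\in E$ or $(x',y)\in E$.*

*Proof.* Let $\varepsilon=\varepsilon(R)$ be the supremum of
$$|\rho(x,y)+\rho(x',y')-\rho(x,y')-\rho(x',y)|$$
over all quadruples with $\rho(x,x')\le K$, $\rho(y,y')\le K$ and $\rho(x,y)\ge R-K$.

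Then $\varepsilon(R)\to0$ as $R\to\infty$. To see this, take any sequence of such quadruples with $R\to\infty$, and translate so that $x=1$. Along a subsequence, $x'$ and $y^{-1}y'$ are constant, while $y$ and $y^{-1}$ converge to boundary points. By (2), the displayed expression tends to $0$ along this subsequence.

A *move* replaces one coordinate of a pair by a point at $\rho$-distance at most $K$ from it, provided that the value of $\rho$ on the pair increases by at most $\varepsilon$. Let $E$ be the set of pairs obtainable from $\{\rho\le R\}$ by finitely many moves. It is symmetric and left-invariant.

Suppose that (b) fails. Then $\rho(x,y')>R$, so $\rho(x,y)\ge R-K$. Since $E$ is closed under moves,
$$\rho(x,y')>\rho(x,y)+\varepsilon,\qquad \rho(x',y)>\rho(x',y')+\varepsilon.$$
Adding these inequalities contradicts the definition of $\varepsilon$.

It remains to prove the second inclusion in (a). Let $P_0,\dots,P_m$ be a shortest sequence of pairs, joined by moves, from $\{\rho\le R\}$ to a given pair of $E$. Its terms are distinct, and
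$$R<\rho(P_i)\le R+i\varepsilon\qquad(1\le i\le m).\tag{3}$$
We claim that $m\le\Lambda^2$ for all such sequences, once $R$ is large. This suffices, since $\Lambda^2\varepsilon(R)\le1$ for large $R$.

Suppose the claim fails for a sequence $R_j\to\infty$, and put $N=\Lambda^2+1$. Translate the $j$th sequence of pairs so that $P_1=(1,g_j)$. Write $P_i=(x_i,g_jy_i)$ for $1\le i\le N$. All $x_i$ and $y_i$ lie in the finite $\rho$-ball of radius $NK$ about $1$. After passing to a subsequence, they are independent of $j$, and $g_j\to\xi$, $g_j^{-1}\to\zeta$ for some $\xi,\zeta\in\partial G$. By (2) and (3),
$$h_\xi(x_i)+h_\zeta(y_i)=0\qquad(1\le i\le N).$$
Now $x_1=y_1=1$, and each move changes only one coordinate. By induction, $h_\xi(x_i)=h_\zeta(y_i)=0$ for every $i$. Proposition 1(c) leaves at most $\Lambda^2$ possibilities for $(x_i,y_i)$. But these $N$ pairs are distinct, a contradiction. ∎

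## 5. Proof of Theorem B

### Tubes around axes

The constant in the next lemma does not depend on $g$. This is what allows a single generating set to work for all elements.

**Lemma 3.** *There is $C\ge1$ with the following property. For each $g\in G$ of infinite order there are a $\langle g\rangle$-invariant set $Y\subseteq G$, a function $t:Y\to\mathbb R$, and a map $\pi:G\to Y$ fixing $Y$ pointwise, such that:*

* **(T1)** *$t(gy)=t(y)+\lambda$ for some constant $\lambda>0$, and every closed interval of length $C$ contains a value of $t$;*
* **(T2)** *$|t(x)-t(y)|\le\rho(x,y)\le|t(x)-t(y)|+C$ for all $x,y\in Y$;*
* **(T3)** *if $x\in G$, $y\notin Y$ and $\rho(\pi x,\pi y)\ge C$, then $\rho(x,\pi y)\le\rho(x,y)-1$.*

*Proof.* Call a constant *uniform* if it does not depend on $g$. Let $A$ be the set of vertices on bi-infinite $d$-geodesics from $g^-$ to $g^+$. This set is $\langle g\rangle$-invariant. It lies within a uniform distance of any one of these geodesics, so it is uniformly quasiconvex. For $x\in G$, choose a $d$-nearest point $\bar x\in A$.

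The projection property, (M1) and (M2) give uniform constants $c_1,c_2$ such that
$$d(\bar x,\bar y)\ge c_1\ \Longrightarrow\ \rho(x,y)\ge\rho(x,\bar y)+\rho(\bar y,y)-c_2.$$
By (M1), choose a uniform $r\ge0$ such that $d(y,\bar y)>r$ implies $\rho(y,\bar y)\ge c_2+1$. Put
$$Y=\{y\in G: d(y,A)\le r\}.$$
Let $\pi y=y$ on $Y$, and $\pi y=\bar y$ elsewhere.

We always have $d(\pi x,\bar x)\le r$. So for a large uniform $C$, the inequality $\rho(\pi x,\pi y)\ge C$ implies $d(\bar x,\bar y)\ge c_1$. This gives (T3).

Let $t$ be the restriction of $h_{g^-}$ to $Y$. Proposition 1(a),(b) gives $t(gy)=t(y)+\lambda$, with $\lambda=-h_{g^-}(g^{-1})>0$. The function $t$ is $1$-Lipschitz for $\rho$, being a limit of such functions. If $(\gamma_i)_{i\in\mathbb Z}$ is a $d$-geodesic from $g^-$ to $g^+$, then (M2) for $\rho$ gives
$$t(\gamma_j)-t(\gamma_i)\ge\rho(\gamma_i,\gamma_j)-c\qquad(i\le j).$$
So $t(\gamma_i)$ runs from $-\infty$ to $+\infty$ with uniformly bounded steps. Every point of $Y$ is uniformly close to $\gamma$. Hence (T1) and (T2) hold after a uniform increase of $C$, which preserves (T3). ∎

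### The generating set

Apply Proposition 2 with $K=3C$ and a sufficiently large $R\ge4C$. Put
$$S=\{s\neq1:(1,s)\in E\}.$$
This set is finite and symmetric. For large $R$ it generates $G$ and contains the prescribed finite set. We have $(x,y)\in E$ if and only if $d_S(x,y)\le1$.

Fix $g$ of infinite order, and take $Y,t,\pi$ from Lemma 3. By (T2), the preimage under $t$ of a bounded interval is finite. By (T1), $Y$ therefore has finitely many $\langle g\rangle$-orbits.

### Step 1: the Cayley graph retracts onto $Y$

Call $(x,y)\in E$ *long* if $\rho(\pi x,\pi y)\ge C$. Then
$$(x,y)\text{ long}\ \Longrightarrow\ (x,\pi y),\ (\pi x,y)\in E.\tag{4}$$
Indeed, either $\pi y=y$, or (T3) gives $\rho(x,\pi y)\le R$. The other assertion is symmetric.

Applying (4) twice shows that $(\pi x,\pi y)\in E$ for every long pair. The same holds for the other pairs of $E$, since $C\le R$. Thus $\pi$ does not increase $d_S$. In particular, any two points of $Y$ are joined by an $S$-geodesic whose vertices lie in $Y$.

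We also have
$$d_S(x,y)\le\frac{|t(x)-t(y)|}{2C}+1\qquad(x,y\in Y).\tag{5}$$
If $|t(x)-t(y)|\le R-C$, then $(x,y)\in E$ by (T2). Otherwise, (T1) and (T2) give a neighbour of $x$ in $Y$ whose $t$-value is closer to $t(y)$ by at least $R-2C\ge2C$. Induction proves (5).

### Step 2: forward neighbourhoods are nested

For $x,y\in Y$, write $x\to y$ if $(x,y)\in E$ or $t(y)\le t(x)$. This relation is reflexive and $\langle g\rangle$-invariant. By (T2) and Proposition 2(a),
$$t(y)-t(x)\le R-C\ \Longrightarrow\ x\to y\ \Longrightarrow\ t(y)-t(x)\le R+C.\tag{6}$$
Put $N(x)=\{y\in Y:x\to y\}$.

**Claim 1.** *The sets $N(x)$, for $x\in Y$, are totally ordered by inclusion.*

Otherwise there are $x\to y$ and $x'\to y'$ with $x\not\to y'$ and $x'\not\to y$. By (6), both $t(y)-t(x)$ and $t(y')-t(x')$ are at most $R+C$. Also both $t(y')-t(x)$ and $t(y)-t(x')$ exceed $R-C$. Subtracting gives
$$|t(x)-t(x')|<2C,\qquad |t(y)-t(y')|<2C.$$
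So $\rho(x,x')$ and $\rho(y,y')$ are at most $3C=K$.

Moreover $t(y)-t(x)>R-3C>0$, so $(x,y)\in E$. Similarly $(x',y')\in E$. Proposition 2(b) now gives $x\to y'$ or $x'\to y$, a contradiction.

**Claim 2.** *If $x,y\in Y$ and $t(y)>t(x)$, then $d_S(x,y)$ is the least length of a $\to$-path from $x$ to $y$.*

By Step 1, there is a $\to$-path of length $d_S(x,y)$. Conversely, take a shortest $\to$-path, and suppose that one of its steps is not in $E$. By (T2), this step decreases $t$ by more than $R-C$. It is not the only step, since $t(y)>t(x)$. Together with an adjacent step, it increases $t$ by less than $2C\le R-C$. By (6), these two steps can be replaced by one, a contradiction. So every step lies in $E$, which proves the claim.

### Step 3: the period inside $Y$

Let $\mathcal C=\{N(x):x\in Y\}$. This is a chain with finitely many $\langle g\rangle$-orbits. For $B\in\mathcal C$, put $\Phi(B)=\bigcup_{z\in B}N(z)$.

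We check that $\Phi(B)\in\mathcal C$. Fix $z_0\in B$. By (6), $N(z)\subseteq N(z_0)$ whenever $t(z)\le t(z_0)-2C$. Only finitely many other $z\in B$ remain, since $t$ is bounded above on $B$. So $\Phi(B)$ is a finite union of members of a chain, and is one of them.

The map $\Phi:\mathcal C\to\mathcal C$ preserves inclusion, commutes with $g$, and satisfies $B\subseteq\Phi(B)$. By (T1) and (6), it increases the supremum of $t$ by at least $2C$.

Fix $x\in Y$. For $m\ge1$ let $B_m=\Phi^{m-1}(N(x))$. This is the set of points reachable from $x$ by a $\to$-path of length at most $m$. Two of the sets $B_m$ lie in the same $\langle g\rangle$-orbit. Hence there are positive integers $k,e,p,q$, with $p$ and $q$ coprime, such that
$$B_{k+ep}=g^{eq}B_k.$$
The exponent of $g$ is positive because the supremum of $t$ has increased.

The map $\Psi=g^{-q}\Phi^p$ preserves inclusion and satisfies $\Psi^e(B_k)=B_k$. If $\Psi(B_k)\supsetneq B_k$, then $\Psi^e(B_k)\supseteq\Psi(B_k)\supsetneq B_k$, which is false. The opposite strict inclusion is excluded in the same way. Since $\mathcal C$ is a chain, $\Psi(B_k)=B_k$. Therefore
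$$B_{m+p}=g^qB_m\qquad(m\ge k).$$

Let $y\in Y$. For large $n$, Claim 2 says that $d_S(x,g^ny)$ is the least $m$ with $g^ny\in B_m$, and this $m$ exceeds $k$. Then $g^{n+q}y\in B_{m+p}\setminus B_{m+p-1}$. Thus
$$d_S(x,g^{n+q}y)=d_S(x,g^ny)+p\qquad\text{for all large }n.\tag{7}$$
In particular $p/q=\tau_S(g)$, so $p$ and $q$ do not depend on $x$ or $y$.

### Step 4: arbitrary endpoints

Fix $a,b\in G$. The subgroup $\langle g\rangle$ is quasiconvex in the hyperbolic Cayley graph of $(G,S)$. So there is an integer $D$, independent of $n$, such that $d_S(z,\pi z)\le D$ for every vertex $z$ of every $S$-geodesic from $a$ to $g^nb$. Put $J=4D+3$.

Let $z_0,\dots,z_l$ be such a geodesic. Among any $J$ consecutive edges, at least one is long. Otherwise $|t(\pi z_i)-t(\pi z_{i+J})|\le JC$ for some $i$, and (5) gives
$$J=d_S(z_i,z_{i+J})\le 2D+J/2+1,$$
contrary to the choice of $J$.

For large $n$ we have $l>2J$. Choose long edges $(z_i,z_{i+1})$ and $(z_j,z_{j+1})$ with $i<J$ and $j\ge l-J$. By Step 1, consecutive terms of
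$$z_0,\dots,z_i,\ \pi z_{i+1},\dots,\pi z_j,\ z_{j+1},\dots,z_l$$
are $E$-related. This sequence has $l$ steps, so it is again a geodesic from $a$ to $g^nb$.

Let $Y_a$ and $Y_b$ be the finite sets of points of $Y$ within $d_S$-distance $J$ of $a$ and of $b$, respectively. The new geodesic passes through $\pi z_{i+1}\in Y_a$ and then through $\pi z_j\in g^nY_b$. Together with the triangle inequality, this shows that for all large $n$,
$$d_S(a,g^nb)=\min_{x\in Y_a,\ y\in Y_b}\big[d_S(a,x)+d_S(x,g^ny)+d_S(y,b)\big].$$
By (7), for large $n$ each of these finitely many terms increases by $p$ when $n$ increases by $q$. So does their minimum. Replacing $a$ by $a^{-1}$ proves Theorem B. ∎

## 6. Proof of Theorem A

Take $S$ from Theorem B. Write $\ell(z)$ for the length of a word $z$, and use the same symbol for a word and the element it represents. The geodesic and shortlex languages are regular [E], and so is the language of conjugacy geodesics [CHHR, §3]. We verify the Criterion for these three languages.

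Fix words $u,v,w$, where we may assume that $v$ is nonempty. If some power of $v$ is not geodesic, then for large $n$ the word $uv^nw$ belongs to none of the languages.

So assume that all powers of $v$ are geodesic. Then $v$ has infinite order, and $\tau_S(v)=\ell(v)$ is an integer. Theorem B applies with $q=1$ and gives:
$$\text{for all }a,b\in G,\text{ the sequence }\ |av^nb|_S-n\ell(v)\ \text{ is eventually constant.}\tag{8}$$

**Geodesics.** The word $uv^nw$ is geodesic exactly when $|uv^nw|_S-n\ell(v)=\ell(u)+\ell(w)$. By (8), this condition is eventually constant. Hence $\mathrm{Geo}(G,S)$ is star-free.

**Shortlex words.** Call a word $sz$, with $s\in S$, *bad* if $|s'^{-1}sz|_S\le\ell(z)$ for some letter $s'<s$. A geodesic word is shortlex exactly when it has no bad suffix.

The condition that $v^nw$ has a bad suffix is monotone in $n$, so it is eventually constant. The other suffixes of $uv^nw$ have the form $u'v^nw$, with $u'$ a nonempty suffix of $u$. For each $u'$, badness is eventually constant by (8). This proves part 1.

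**Conjugacy geodesics.** We first show that there is a constant $D_0$ with the following property: if $z\in G$ has a shorter conjugate, then $|y^{-1}zy|_S<|z|_S$ for some $y$ with $|y|_S\le D_0$.

Put $f(x)=d_S(x,zx)$. Choose $y$ with $f(y)<f(1)$ and with $m=|y|_S$ minimal. Every vertex $x$ of a geodesic $[y,zy]$ satisfies $f(z^{-1}x)=f(x)\le f(y)$. So $y$ and $zy$ are nearest vertices of this segment to $1$ and $z$, respectively. Let $c_1$ be the projection constant for geodesic segments in the Cayley graph of $(G,S)$.

* Suppose $f(y)\ge c_1$. Then $f(1)\ge2m+f(y)-c_1$. If $m>c_1$, the vertex of $[1,y]$ at distance $c_1$ from $1$ has $f$-value at most $2(m-c_1)+f(y)<f(1)$. This contradicts minimality, so $m\le c_1$.
* Suppose $f(y)<c_1$. The vertex preceding $y$ on $[1,y]$ has $f$-value at least $f(1)$ and at most $f(y)+2$. So $|z|_S<c_1+2$, which leaves only finitely many $z$.

Thus $D_0$ exists. Now $uv^nw$ is a conjugacy geodesic exactly when $|y^{-1}uv^nwy|_S\ge\ell(uv^nw)$ for all $y$ with $|y|_S\le D_0$. Each of these finitely many conditions is eventually constant by (8). This proves part 2.

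**Multipliers.** Let $s,s'\in S\cup\{1\}$. The corresponding multiplier language consists of the padded pairs $(z,z')$ of shortlex words with $sz=z's'$ in $G$. The set of all padded pairs of shortlex words is star-free. This follows from part 1, since star-free languages are closed under inverse homomorphisms.

By the fellow traveller property, the multiplier language is the intersection of this set with the language of a word-difference automaton. The states of this automaton are the elements of a finite ball in $G$, together with a sink. The start state is $s$ and the accepting state is $s'$. The letter $(x,x')$ sends $c$ to $x'^{-1}cx$, or to the sink if that element lies outside the ball. The padding symbol is read as $1$.

Suppose that a power $(v,v')^n$, with $n\ge1$, fixes a state $c$ other than the sink. Then $(cvc^{-1})^n=v'^n$. Roots are unique in a torsion-free hyperbolic group, so $cvc^{-1}=v'$. Hence $(v,v')$ already fixes $c$. Repeated reading of any word therefore leads eventually to a fixed state, and the Criterion applies. This proves part 3. ∎

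## 7. Proof of Theorem C and Corollary D

We recall a definition from [DGO]. Let $H\le G$, and let $X\subseteq G$ be a possibly infinite set such that $X\cup H$ generates $G$. Let $\Gamma$ be the Cayley graph with respect to $X\sqcup H$. For $h,h'\in H$, let $d_H(h,h')\in[0,\infty]$ be the least length of a path in $\Gamma$ from $h$ to $h'$ that uses no $H$-labelled edge between vertices of $H$. The subgroup $H$ is *hyperbolically embedded* with respect to $X$ if $\Gamma$ is hyperbolic and all $d_H$-balls of finite radius are finite.

Every acylindrically hyperbolic group has a hyperbolically embedded subgroup $H=F\times W$, with $F$ free of rank two and $W$ finite ([Os, Theorem 1.2] and [DGO, Theorem 2.24]). Finitely many elements may be added to $X$ [DGO, Corollary 4.27]. So we assume that $X$ contains a finite symmetric generating set $S_0$ of $G$.

The next lemma is a variant of the quasi-retraction in [DGO]. Compare also the generating sets constructed in [AC].

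**Lemma 4.** *There is a finite symmetric set $\Omega\subseteq H$ such that, for every finite symmetric $T$ with $\Omega\subseteq T\subseteq H$, we have $|h|_{S_0\cup T}=|h|_T$ for all $h\in H$.*

*Proof.* For $g\in G$, choose a point $\pi g\in H$ nearest to $g$ in $\Gamma$. Let $g,g'$ be adjacent in $\Gamma$ and not both in $H$. Take geodesics $\gamma$ from $\pi g$ to $g$ and $\gamma'$ from $\pi g'$ to $g'$. Their corresponding endpoints are at distance at most $1$. So every vertex of $\gamma$ is within $D$ of a vertex of $\gamma'$, for an integer $D$ depending only on $\Gamma$. On either geodesic, the vertex reached after $i$ steps has distance exactly $i$ from $H$.

If $\gamma$ has length at most $D$, follow $\gamma$, cross to $g'$, and return along $\gamma'$. Otherwise follow $\gamma$ for $D+1$ steps, cross to $\gamma'$ in at most $D$ steps, and return along $\gamma'$ in at most $2D+1$ steps. In both cases no edge of the path has both endpoints in $H$. Hence $d_H(\pi g,\pi g')\le4D+2$.

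Put
$$\Omega=(S_0\cap H)\cup\{h\in H\setminus\{1\}: d_H(1,h)\le4D+2\}.$$
Then $\pi$ fixes $H$ and sends every $(S_0\cup T)$-edge to a $T$-edge or a vertex. The lemma follows. ∎

**Proof of Theorem C.** Take a complete deterministic finite automaton for $L$, with initial state $0$ and transitions $i\mapsto i\sigma$. Let $a,b$ be a basis of $F$. Define a homomorphism $\chi:H\to\mathbb Z$ by $\chi(a)=1$, $\chi(b)=0$ and $\chi(W)=0$. Choose a positive integer $R$ larger than $|\chi(h)|$ for every $h\in\Omega$.

The elements $a_j=b^jab^{-j}$ freely generate a free group. Using each index at most once, choose:

* for each state $i$, an element $c_i$ of the form $a_ja_{j'}^{-1}$;
* elements $w$ and $x_\sigma$ $(\sigma\in\Sigma)$, each of the form $a_j^R$.

These elements freely generate a free group. They satisfy $\chi(c_i)=0$ and $\chi(x_\sigma)=\chi(w)=R$. Put $u=c_0^{-1}$ and
$$T_+=\{w\}\cup\{x_\sigma\}_{\sigma}\cup\{c_i^{-1}x_\sigma c_{i\sigma}\}_{i,\sigma}\cup\{c_i^{-1}w: i\text{ is a rejecting state}\}.$$
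Let $T=\Omega\cup\{u^{\pm1}\}\cup T_+^{\pm1}$ and $S=S_0\cup T$. On $T$ we have $\chi\le R$, with equality exactly on $T_+$.

The word $z=ux_{\sigma_1}\cdots x_{\sigma_k}w$ has $k+2$ letters, and $\chi(z)=(k+1)R$. By Lemma 4, it fails to be $S$-geodesic exactly when it equals a product of $k+1$ elements of $T_+$.

Compare such a product with the reduced word $c_0^{-1}x_{\sigma_1}\cdots x_{\sigma_k}w$ in our free basis. Each factor contains exactly one of the letters $x_\sigma,w$, with positive exponent, so these letters never cancel. Equality therefore holds exactly when:

* these letters are $x_{\sigma_1},\dots,x_{\sigma_k},w$, in that order;
* the first factor begins with $c_0^{-1}$;
* the $c$-letters between consecutive factors cancel.

These conditions force the product to be
$$(c_{i_0}^{-1}x_{\sigma_1}c_{i_1})\cdots(c_{i_{k-1}}^{-1}x_{\sigma_k}c_{i_k})(c_{i_k}^{-1}w),\qquad i_0=0,\quad i_j=i_{j-1}\sigma_j.$$
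The last factor belongs to $T_+$ exactly when $i_k$ is rejecting. Hence $z$ is geodesic exactly when $\sigma_1\cdots\sigma_k\in L$. ∎

**Proof of Corollary D.** Star-free languages are first-order definable, and hence lie in $\mathrm{AC}^0$. So Theorem A gives the first generating set.

All regular languages lie in $\mathrm{NC}^1$, and some are $\mathrm{NC}^1$-complete under $\mathrm{AC}^0$ reductions [Ba]. Applying Theorem C to such a language gives the second generating set.

Theorem C with $L=(\sigma\sigma)^*$, together with the Criterion, shows that every non-elementary hyperbolic group has a geodesic language that is not star-free. A torsion-free elementary hyperbolic group is cyclic. Abelian groups have star-free geodesics for every generating set [HHR, Proposition 6.2]. ∎
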